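# Hybrid quadrature domains for the Helmholtz equation at every frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Salo and Shahgholian constructed hybrid $k$-quadrature domains for positive measures concentrated near a point, provided that $k$ is small. For positive densities we remove the restrictions on both the frequency and the source: such a domain exists for every $k>0$ and every real compactly supported distribution. Its boundary is $C^{1,\alpha}$ outside a closed $\mathcal H^{n-1}$-null set. For concentrated measures we also find the sharp threshold up to which positive solutions with the full Alt–Caffarelli regularity are guaranteed. The main tool is minimization behind fractal obstacles, which confine the free boundary but carry none of its mass.

## 1. Introduction

Throughout, $n\ge2$, the function $h\in L^\infty_{\rm loc}(\mathbb R^n)$ is real, and $g$ is positive and locally Hölder continuous on $\mathbb R^n$. The source $\mu$ is a real compactly supported distribution.

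Following [KSS, Definition 1.1], consider a bounded open set $D\supset\operatorname{supp}\mu$ with $\mathcal H^{n-1}(\partial D)<\infty$. It is a *hybrid $k$-quadrature domain* for $\mu$ with density $(g,h)$ if, for every fundamental solution $\Psi$ of $-(\Delta+k^2)$,
$$\Psi*\mu=\Psi*\big(h\chi_D+g\mathcal H^{n-1}\lfloor\partial D\big)\quad\text{at every point of }\mathbb R^n\setminus D .$$
In particular, the right side must be well defined on $\partial D$.

For $k>0$, let $\phi$ be the radial solution of $(\Delta+k^2)\phi=0$ with $\phi(0)=1$. Its zeros are $R_j=j_{n/2-1,j}/k$, and it is positive and decreasing on $[0,R_1)$. Put
$$c_k(r)=\int_{B_r}\phi=(2\pi r/k)^{n/2}J_{n/2}(kr),\qquad\text{so that}\qquad c_k'(r)=|\partial B_r|\,\phi(r).$$

### Previous results

The case $k=0$ was treated by Gustafsson and Shahgholian [GuS]. For $k>0$ and $g\not\equiv0$, the best general existence theorem I know is the main theorem of Kow, Salo and Shahgholian [KSS, Theorems 1.5 and 7.6]. It assumes that $0<b\le h\le b_0$, and that $\mu$ is a positive measure on $B_\epsilon$ whose mass $m$ satisfies
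$$C_nb_0\epsilon^n<m<C_{n,\beta}\,b\,k^{-n},\qquad k<1/3 .$$
With their constant, the upper bound implies $m<b\,c_k(2R_1/3)$. They obtain a domain with $\overline D\subset B_{\beta/k}$, where $\beta/k<R_1$. For positive Hölder $g$, its boundary is $C^{1,\alpha}$ almost everywhere, and everywhere if $n=2$.

For $g\equiv0$, Gardiner and Sjödin [GaS], improving [KLSS], showed that partial balayage of $m\delta_0$ onto Lebesgue measure is possible exactly when $m\le c_k(R_1)$. The later papers [KS, KSSj] concern multiphase problems without a surface density.

### New results

We call $(D,u)$ a **solution** if the following hold.

* $D$ is a bounded connected open set containing $\operatorname{supp}\mu$, and $\mathcal H^{n-1}(\partial D)<\infty$.
* The distribution $u$ is continuous off $\operatorname{supp}\mu$, vanishes outside $D$, is positive in $D$ near $\partial D$, and satisfies
$$(\Delta+k^2)u=h\chi_D+g\mathcal H^{n-1}\lfloor\partial D-\mu\quad\text{in }\mathbb R^n. \tag{1}$$
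* There is a closed set $\Sigma\subset\partial D$ with $\mathcal H^{n-1}(\Sigma)=0$ such that, near each point of $\partial D\setminus\Sigma$, the set $D$ is one side of a $C^{1,\alpha}$ graph, $u$ is $C^1$ up to the graph, and $|\nabla u|=g$ on it.

A solution is **positive** if $u>0$ throughout $D$. For every solution, $D$ is a hybrid $k$-quadrature domain (Lemma 7).

**Theorem 1 (every frequency, every source).** *Let $k>0$ and let $\mu$ be any real compactly supported distribution. Suppose that $h\ge0$ does not have compact support; for example, $h\ge b>0$. Then a solution exists, and $D$ may be chosen to contain any given compact set.*

*The same holds for compactly supported $h$, including $h=0$, provided the Fourier transform of $\mu-h$ does not vanish identically on $\{|\xi|=k\}$.*

This follows from an approximation principle.

**Theorem 2.** *Let $k\ge0$. Let $\Omega\supset\operatorname{supp}\mu$ be a smooth bounded domain for which $k^2$ is not a Dirichlet eigenvalue. Let $v$ solve*
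$$(\Delta+k^2)v=h-\mu\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .$$
*Suppose that $-\partial_\nu v>g$ on $\partial\Omega$, where $\nu$ is the outer normal. Then for every compact $L\subset\Omega$ there is a solution with $L\subset D\subset\overline D\subset\Omega$. If $v$ is a function with a positive lower bound on each compact subset of $\Omega$, the solution can be taken positive.*

In the setting of [KSS] we can say more. Let $n^*$ be the first dimension in which the one-phase Bernoulli problem has a singular minimizing cone. One has $5\le n^*\le7$ [JS, DJ], and $n^*=7$ by the recent preprint [O]. Our proofs do not depend on its value.

**Theorem 3.** *Let $k>0$, $h\ge b\ge0$ and $g\ge\gamma\ge0$, with $b+\gamma>0$. Put*
$$M(r)=b\,c_k(r)+\gamma\,c_k'(r),\qquad M_*=\max_{[0,R_1]}M .$$
*Let $\mu$ be a positive measure with $\operatorname{supp}\mu\subset B_\epsilon$ and mass*
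$$m>4\cdot3^{n-1}\big(h_1|B_\epsilon|+2g_1|\partial B_\epsilon|\big), \tag{2}$$
*where $h_1=\|h\|_{L^\infty(B_{2\epsilon})}$ and $g_1=\|g\|_{L^\infty(B_{2\epsilon})}$.*

*(a) If $2\epsilon<R_1$, there is a positive solution with $\overline D\subset B_{2\epsilon}$. No upper bound on $m$ is needed.*

*(b) If $m\le M_*$, let $r\in(0,R_1]$ be the least root of $M(r)=m$. There is a positive solution with $|D|\le|B_r|$ and $B_{2\epsilon}\subset D\subset B_{r+2\epsilon}$, for which $u$ is Lipschitz near $\partial D$. Moreover $\Sigma=\emptyset$ if $n<n^*$, and $\dim_{\mathcal H}\Sigma\le n-n^*$ otherwise.*

*(c) The threshold $M_*$ is sharp. For $\mu=m\delta_0$, $h\equiv b$ and $g\equiv\gamma>0$, a positive solution for which $D$ is a $C^{1,\alpha}$ domain exists if and only if $m\le M_*$.*

A point mass satisfies (2) for all small $\epsilon$, so (a) applies to it at every frequency. Part (b) keeps the full regularity in [KSS] and enlarges their range, since $M_*\ge b\,c_k(R_1)>b\,c_k(2R_1/3)$ when $b>0$. It also allows $h=0$.

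The $g$-term in (2) does not appear in the statement of [KSS, Theorem 7.6]. That proof uses their Proposition 7.4, in which $g$ vanishes on the support of the source. For positive $g$ some such term is necessary. Indeed, if $B_{\epsilon/2}\subset D\Subset B_{\beta/k}$, then testing (1) with $\phi$ and using the isoperimetric inequality gives $m\ge\gamma\,\phi(\beta/k)\,|\partial B_{\epsilon/2}|$.

**Scope.** In Theorem 1 the function $u$ generally changes sign, and we do not treat $g\equiv0$. In Theorems 1, 2 and 3(a) we do not assert that $u$ is Lipschitz up to $\Sigma$. By Theorem 3(c), the set $\Sigma$ cannot be removed from Theorem 3(a), even when $n=2$.

**Related work for $k=0$.** The flexibility of distributional Bernoulli conditions goes back to the pseudospheres of Keldysh–Lavrentiev, Duren–Shapiro–Shields and Lewis–Vogel [KL, DSS, LV]. Zhang [Z] recently found non-spherical distributional solutions of Serrin's problem. They are perturbed discs in the plane and solids of revolution of such discs in higher dimensions.

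Theorem 2 with $k=0$, $\mu=0$, $h=-1$ and a small constant $g$ shows that such solutions approximate *every* smooth bounded domain, with boundary regular outside a closed null set. Unlike those constructions, ours is variational and does not control the topology of $\partial D$.

## 2. Preliminaries

For $f\in L^2_{\rm loc}(O)$ and $0\le q\in L^\infty_{\rm loc}(O)$, put
$$J_{f,q}(u)=\int\big(|\nabla u|^2-2fu+q^2\chi_{\{u>0\}}\big).$$
A function $0\le u\in H^1_{\rm loc}(O)$ is a *minimizer in $O$* if $J_{f,q}(u)\le J_{f,q}(u+z)$ whenever $z\in H^1$ has compact support in $O$ and $u+z\ge0$. The integrals are taken over $\operatorname{supp}z$. It is an *inward minimizer* if this is required only for $z\le0$.

The next two lemmas are variants of lemmas of Alt and Caffarelli [AC, §§2–3].

**Lemma 4.** *Let $u$ be an inward minimizer in $O$. Then $\Delta u\ge-f_+$. If $|f|\le\Lambda$ and $q\ge\gamma>0$, there are $c_0,r_0>0$ such that*
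$$\sup_{B_r(x)}u\ge c_0r\qquad\text{whenever }x\in\operatorname{supp}u,\ \ r\le r_0,\ \ \overline{B_r(x)}\subset O .$$

*Proof.* Let $0\le\varphi\in C_c^\infty(O)$. Comparison with $(u-t\varphi)_+$ gives
$$2t\int_{\{u>t\varphi\}}\nabla u\cdot\nabla\varphi\le t^2\int|\nabla\varphi|^2+2t\int f_+\varphi .$$
Dividing by $2t$ and letting $t\downarrow0$ proves the first claim. In particular, $u$ is locally bounded when $f$ is bounded.

For the second claim take $x=0$ and let $S=\sup_{B_r}u>0$. Let $\psi$ be the continuous function that vanishes in $B_{r/2}$, equals $S$ on $\partial B_r$, and solves $-\Delta\psi=\Lambda$ in between. Its outer radial derivative $\kappa$ on $\partial B_{r/2}$ satisfies $0\le\kappa\le C(S/r+\Lambda r)$.

Compare $u$ with $\min(u,\psi)$ in $B_r$, and integrate $\nabla\psi\cdot\nabla(u-\psi)_+$ by parts in the annulus. This gives
$$I:=\int_{B_{r/2}}\big(|\nabla u|^2+\gamma^2\chi_{\{u>0\}}\big)\le2\Lambda\int_{B_{r/2}}u+2\kappa\int_{\partial B_{r/2}}u .$$
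We also have
$$\int_{\partial B_{r/2}}u\le\int_{B_{r/2}}\Big(|\nabla u|+\frac{2n}ru\Big),\qquad\int_{B_{r/2}}|\nabla u|\le\frac I{2\gamma},\qquad\int_{B_{r/2}}u\le\frac{SI}{\gamma^2}.$$
Since $I>0$, it follows that $1\le\kappa/\gamma+(2\Lambda S+4n\kappa S/r)/\gamma^2$. This is impossible if both $r$ and $S/r$ are small. ∎

**Lemma 5.** *Let $u$ be a minimizer near $\overline{B_R}$, with $f$ bounded. Let $z\in u+H_0^1(B_R)$ solve $-\Delta z=f$. If $z\ge A(R-|x|)$ for some $A>2\|q\|_{L^\infty(B_R)}$, then $u=z>0$ in $B_R$.*

*Proof.* Let $Z=\{u=0\}\cap B_R$. Hardy's inequality and comparison of $u$ with $z$ give
$$\frac{A^2}4|Z|\le\frac14\int_{B_R}\frac{(u-z)^2}{(R-|x|)^2}\le\int_{B_R}|\nabla(u-z)|^2\le\int_Zq^2 .$$
Hence $|Z|=0$ and $u=z$. ∎

We quote the following regularity theorem from [DT] and [DET, §§6–8]. Let $q$ be positive and Hölder continuous. Suppose that $u\ge0$ satisfies $J_{0,q}(u)\le(1+Cr)J_{0,q}(z)$ on every small ball of radius $r$, for all $z\ge0$ with the same trace. Then:

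* $u$ is locally Lipschitz.
* Outside a relatively closed singular set, $\{u>0\}$ is locally one side of a $C^{1,\alpha}$ graph, and the blow-ups at a point $x_0$ of the graph have the form $q(x_0)(x\cdot e)_+$ with $|e|=1$.
* The singular set is empty if $n<n^*$, and otherwise has dimension at most $n-n^*$.

**Lemma 6.** *Let $u$ be a minimizer in $O$, with $f$ locally bounded and $q$ positive and locally Hölder. Then the conclusions above hold, $|\nabla u|=q$ on the regular part of the free boundary, and*
$$\Delta u+f\chi_{\{u>0\}}=q\mathcal H^{n-1}\lfloor\partial\{u>0\}\quad\text{in }O. \tag{3}$$

*Proof.* The statement is local, so assume $|f|\le\Lambda$ and $q\ge\gamma>0$. For a competitor $z$ in a ball of radius $r$, Poincaré's inequality gives
$$J_{0,q}(u)-J_{0,q}(z)\le2\Lambda\int|u-z|\le Cr\int\big(|\nabla u|+|\nabla z|\big)\le\frac{Cr}{2\gamma}\big(J_{0,q}(u)+J_{0,q}(z)\big).$$
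So the quoted theorem applies.

Since $-\Delta u=f$ in $\{u>0\}$, the function $u$ is $C^1$ up to the regular part [GT, §8.11]. The blow-ups give $|\nabla u|=q$ there. The divergence theorem now proves (3) off the singular set.

The measure $\Delta u+\Lambda$ is positive. Since $u$ is locally Lipschitz, it gives mass at most $Cr^{n-1}$ to small balls, locally uniformly. It therefore does not charge the singular set, which is $\mathcal H^{n-1}$-null. ∎

**Lemma 7.** *If $(D,u)$ is a solution, then $D$ is a hybrid $k$-quadrature domain.*

*Proof.* Let $\sigma=g\mathcal H^{n-1}\lfloor\partial D$, and let $N$ be the Newtonian kernel. By (1), $\Delta(u+N*\sigma)$ is locally bounded off $\operatorname{supp}\mu$. There $N*\sigma$ agrees almost everywhere with a continuous function, and hence everywhere, because it is superharmonic. Near $\operatorname{supp}\mu$ it is harmonic. Thus $N*\sigma$ is finite and continuous on $\mathbb R^n$.

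By Dini's theorem, $(N-t)_+*\sigma\to0$ uniformly as $t\to\infty$. Every fundamental solution $\Psi$ is smooth off $0$ and satisfies $|\Psi|\le CN$ near $0$. So $\Psi*\sigma$ converges absolutely at every point and is continuous.

Since $u$ has compact support, $u=\Psi*(\mu-h\chi_D-\sigma)$ as distributions. By continuity this holds pointwise off $\operatorname{supp}\mu$, and $u=0$ outside $D$. ∎

## 3. An obstacle that carries no mass

**Proposition 8.** *There is a compact set $K\subset\mathbb R^n$ with nonempty interior that has the following property. Let $u$ be an inward minimizer of $J_{f,q}$ near $K$, with $|f|\le\Lambda$ and $q\ge\gamma>0$, and suppose $u=0$ almost everywhere on $K$. Then $u(x)\to0$ as $\operatorname{dist}(x,K)\to0$, and the contact set $\Sigma_K=K\cap\operatorname{supp}u$ satisfies*
$$\mathcal H^{n-1}(\Sigma_K)=0,\qquad|\Delta u|(\Sigma_K)=0 .$$

By scaling, all translates and dilates of $K$ have the same property.

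*Proof.* **Step 1: a planar snowflake.** We use the classical device of a conformal map whose derivative is the exponential of a lacunary series. For $|\zeta|>1$ define
$$F'(\zeta)=\exp\Big(\frac18\sum_{j\ge1}\zeta^{-2^j}\Big).$$
There is no $\zeta^{-1}$ term, so $F(\zeta)=\zeta+a_0+O(1/\zeta)$ is single valued. Grouping a geometric series into dyadic blocks gives
$$\Big|\frac{\zeta F''}{F'}\Big|\le\frac18\sum_{j\ge1}2^j|\zeta|^{-2^j}\le\frac12\sum_{l\ge1}|\zeta|^{-2l}=\frac1{2(|\zeta|^2-1)} .$$

Becker's criterion [B] states that a map with this normalization and with $\sup\,(|\zeta|^2-1)|\zeta F''/F'|<1$ is univalent and extends to a quasiconformal homeomorphism of $\mathbb C$. We denote the extension by $F$ too. Both $F$ and $F^{-1}$ are quasisymmetric [AIM, Chapter 3].

Let $\mathcal S=F(\overline{\mathbb D})$ and $G=\log^+|F^{-1}|$. Choose $a_0$ so that $\mathcal S\subset\{\operatorname{Re}z>1\}$. The function $G$ is continuous, vanishes on $\mathcal S$, and is positive and harmonic outside $\mathcal S$.

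For $2^{-N-1}<s\le2^{-N}$ we have, uniformly in $\theta$ and $N\ge0$,
$$\log|F'(e^{s+i\theta})|=\frac18\sum_{j=1}^N\cos(2^j\theta)+O(1). \tag{4}$$
In particular $|F'(e^{s+i\theta})|\le Cs^{-1/4}$. Since $|\nabla G|(F(\zeta))=|\zeta F'(\zeta)|^{-1}$, this gives
$$|\nabla G|\ge cG^{1/4}\quad\text{on }\{0<G<1\}. \tag{5}$$
By the law of the iterated logarithm for lacunary series [We], the sums in (4) are unbounded above for almost every $\theta$. Hence
$$\limsup_{t\downarrow0}|F'((1+t)\xi)|=\infty\quad\text{for almost every }\xi\in\partial\mathbb D. \tag{6}$$

For $\xi\in\partial\mathbb D$ and $0<t<1$, put $\ell=\ell(\xi,t)=\max_{|\zeta-\xi|\le t}|F(\zeta)-F(\xi)|$. We need three facts.

* **(i)** $G\le Ct$ on $B_{2\ell}(F(\xi))$. Indeed, by quasisymmetry $F^{-1}$ maps this disc into $B_{Ct}(\xi)$.
* **(ii)** $|F'((1+t/2)\xi)|\le2\ell/t$, by Cauchy's estimate.
* **(iii)** $\mathcal S\cap B_\ell(F(\xi))$ contains a disc of radius $\ell/C$. By quasisymmetry, the image of $B_{t/2}((1-t/2)\xi)$ contains such a disc.

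**Step 2: the obstacle and a barrier.** Write $x=(x',x_n)$ and define
$$\Pi(x)=|x'|+ix_n,\qquad K=\Pi^{-1}(\mathcal S),\qquad W=G\circ\Pi .$$
The map $\Pi$ is $1$-Lipschitz. For $|x'|>0$ and smooth $\psi$,
$$|\nabla(\psi\circ\Pi)|=|\nabla\psi|\circ\Pi,\qquad\Delta(\psi\circ\Pi)=(\Delta\psi)\circ\Pi+\frac{n-2}{|x'|}(\partial_1\psi)\circ\Pi. \tag{7}$$

The compact sets $\{W\le\tau\}$ shrink to $K$ as $\tau\downarrow0$. Put $\Phi=W-W^{3/2}$. For small $\tau$, (5) and (7) give, on $\{0<W<\tau\}$,
$$\Delta\Phi\le(n-2)|\nabla W|-\tfrac34W^{-1/2}|\nabla W|^2\le-\tfrac12W^{-1/2}|\nabla W|^2\le-c'<0 .$$

By Lemma 4, $\Delta u\ge-\Lambda$. Take the upper semicontinuous representative of $u$, which at each point is the limit of its ball averages. By (iii), $K$ has upper density at least some $c>0$ at each $x\in K$. Hence $u(x)\le(1-c)u(x)$, so $u=0$ everywhere on $K$.

For large $A$, the function $u-A\Phi$ is subharmonic in $\{0<W<\tau\}$, upper semicontinuous on its closure, and nonpositive on its boundary. Therefore
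$$u\le AW\quad\text{near }K. \tag{8}$$
This proves the first assertion.

**Step 3: the contact set has zero harmonic measure.** The set $\Pi(\Sigma_K)$ is a compact subset of $\partial\mathcal S$. Let $E=F^{-1}(\Pi(\Sigma_K))\subset\partial\mathbb D$.

Take $\xi\in E$ and $x\in\Sigma_K$ with $\Pi(x)=F(\xi)$. For all small $t$, uniformly in $\xi$, Lemma 4, (8) and (i) give
$$c_0\,\ell(\xi,t)\le\sup_{B_{\ell(\xi,t)}(x)}u\le Ct. \tag{9}$$
By (ii), $|F'((1+t)\xi)|$ stays bounded as $t\downarrow0$. So $E$ has length zero, by (6).

**Step 4: covering.** Let $\xi_1,\dots,\xi_{N_t}$ be a maximal $t$-separated subset of $E$. Since $E$ is compact and has length zero, $tN_t\to0$ as $t\to0$. Put $\ell_i=\ell(\xi_i,t)$, so that $\ell_i\le Ct$ by (9). The sets
$$T_i=\Pi^{-1}\big(\overline{B_{\ell_i}(F(\xi_i))}\big)$$
cover $\Sigma_K$. Each $T_i$ is covered by $Ct^{2-n}$ balls of radius $t$. Since $N_t\,t^{2-n}t^{n-1}\to0$, we get $\mathcal H^{n-1}(\Sigma_K)=0$.

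Let $\lambda=\Delta u+\Lambda\ge0$. Take a standard cutoff $\psi_i$ that equals $1$ on $\overline{B_{\ell_i}(F(\xi_i))}$ and is supported in $B_{2\ell_i}(F(\xi_i))$. The support of $\psi_i\circ\Pi$ has volume at most $C\ell_i^2$. On it, $|\Delta(\psi_i\circ\Pi)|\le C\ell_i^{-2}$ by (7), and $u\le Ct$ by (8) and (i). Thus
$$\lambda(T_i)\le\int u\,\Delta(\psi_i\circ\Pi)+\Lambda\int\psi_i\circ\Pi\le Ct .$$
So $\lambda(\Sigma_K)\le CtN_t\to0$. Since $|\Sigma_K|=0$, also $|\Delta u|(\Sigma_K)=0$. ∎

## 4. Proof of Theorem 2

We first specify $v$. Take a real fundamental solution $\Psi$ and a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\mu$. Then $v_0=\chi\cdot(\Psi*\mu)$ satisfies $-(\Delta+k^2)v_0=\mu-\psi$ for some $\psi\in C_c^\infty(\Omega)$, and
$$v=v_0+v_1,\qquad v_1\in H_0^1(\Omega),\qquad-(\Delta+k^2)v_1=\psi-h. \tag{10}$$
In particular, $v$ is $C^1$ on $\overline\Omega\setminus\operatorname{supp}\mu$.

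Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$, $C_s=\{0<d<s\}$ and $O_s=\{d<s\}$. Let $H=\|h\|_{L^\infty(\Omega)}$ and $g_0=\min_{\overline\Omega}g$.

**Step 1: removing the negative directions.** On $H_0^1(\Omega)$ let
$$Q(w,z)=\int(\nabla w\cdot\nabla z-k^2wz),\qquad Q(w)=Q(w,w).$$
The index of $Q$ is finite. By density, there is a subspace $V\subset C_c^\infty(\Omega)$, of dimension equal to the index, on which $Q$ is negative definite. Let $X$ be its $Q$-orthogonal complement, so that $H_0^1(\Omega)=V\oplus X$.

By maximality of $\dim V$, we have $Q\ge0$ on $X$. If $w\in X$ and $Q(w)=0$, the Cauchy–Schwarz inequality gives $Q(w,X)=0$, and hence $Q(w,\cdot)=0$. Since $k^2$ is not an eigenvalue, $w=0$.

By hypothesis there is $\theta\in(0,1)$ such that $v>0$ and $g^2\le\theta|\nabla v|^2$ in $C_{3\delta}$ for all small $\delta$. We claim that there is $c>0$ such that, for all small $\delta$,
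$$Q(w)-\theta\int_{C_\delta}|\nabla w|^2\ge c\|\nabla w\|_2^2\qquad(w\in X). \tag{11}$$
Otherwise there are $\delta_j\to0$ and $w_j\in X$ with $\|\nabla w_j\|_2=1$ and
$$1-\theta+\theta\int_{\Omega\setminus C_{\delta_j}}|\nabla w_j|^2\le k^2\|w_j\|_2^2+\frac1j .$$
A weak subsequential limit $w\in X$ satisfies $\|\nabla w\|_2\le1$ and $1-\theta+\theta\|\nabla w\|_2^2\le k^2\|w\|_2^2$. Then $w\ne0$ and $Q(w)\le0$, a contradiction.

Fix $\delta$ so small that, in addition:

* $C_{3\delta}$ is disjoint from $L$, from $\operatorname{supp}\mu$, and from the supports of all elements of $V$;
* the set $\{d>\delta/2\}$ is connected;
* the number $\beta_\delta=(|C_\delta|/|B_1|)^{1/n}$ satisfies $2k^2\beta_\delta^2+H\beta_\delta/g_0<1$.

**Step 2: minimization behind obstacles.** Let $0<\eta<\delta/8$. Cover $\partial\Omega$ by the interiors of finitely many translated dilates of $K$, each of diameter less than $\eta$ and each meeting $\partial\Omega$. Their union $\mathcal K$ lies in $O_\eta$. Define
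$$\mathcal A=\{w\in X:\ v+w\ge0\text{ a.e. in }C_{2\delta},\ \ v+w=0\text{ a.e. in }\mathcal K\cap\Omega\},$$
$$\mathcal F(w)=Q(w)-\int_{C_\delta}g^2\chi_{\{v+w=0\}} .$$
Almost everywhere on $C_\delta\cap\{v+w=0\}$ we have $\nabla w=-\nabla v$, and so $g^2\le\theta|\nabla w|^2$. Thus (11) gives $\mathcal F(w)\ge c\|\nabla w\|_2^2$ on $\mathcal A$.

Fix a Lipschitz cutoff $0\le\zeta\le1$ on $\Omega$, equal to $1$ on $C_{\delta/2}$ and to $0$ outside $C_\delta$. Let $t_\eta=\sup_{C_\eta}v$. The function $-\zeta\min(v,t_\eta)$ belongs to $\mathcal A$; it lies in $X$ because it vanishes on the supports of the elements of $V$. It tends to $0$ in $H_0^1$ as $\eta\to0$.

The set $\mathcal A$ is closed and convex, and $\mathcal F$ is weakly lower semicontinuous by Rellich's theorem and Fatou's lemma. So $\mathcal F$ has a minimizer $w=w_\eta$ in $\mathcal A$, and
$$\|w_\eta\|_{H^1}\to0\quad\text{as }\eta\to0. \tag{12}$$

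Set $u=v+w$ in $\Omega$ and $u=0$ outside. In $O_{2\delta}$ put $f=k^2u-h$ and $q=g\chi_{O_\delta}$. Suppose $z$ has compact support in $C_{2\delta}$ and $w+z\in\mathcal A$. Since $Q(v,z)=-\int hz$,
$$0\le\mathcal F(w+z)-\mathcal F(w)=J_{f,q}(u+z)-J_{f,q}(u)-k^2\int z^2 .$$
(This freezing of $k^2u$ is as in [KSS, Lemma 6.1].) Since $u$ vanishes near $\mathbb R^n\setminus\Omega$, it follows that
$$u\text{ is an inward minimizer in }O_{2\delta}\text{ and a minimizer in }C_{2\delta}\setminus\mathcal K. \tag{13}$$
By Lemma 4, $(\Delta+k^2)u\ge-|h|$ in $O_{2\delta}$. Hence $u$ and $f$ are locally bounded there [GT, Theorem 8.17].

**Step 3: positivity on an intermediate layer.** Let $2a=\min\{v:\delta/4\le d\le2\delta\}>0$. Fix $0<\rho<\delta/4$ such that
$$2^{1-n}a/\rho-H\rho>2\max_{\overline\Omega}g .$$
Let $\Gamma=\{\delta/2\le d\le3\delta/2\}$. By (12), for small $\eta$ the mean of $u$ over $B_\rho(x)$ exceeds $a$ for every $x\in\Gamma$. So the mean of $u$ over $\partial B_R(x)$ exceeds $a$ for some $R\le\rho$.

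Let $z$ solve $-\Delta z=f$ in $B_R(x)$ with boundary values $u\ge0$. Since $f\ge-H$, Poisson's formula gives
$$z(y)\ge\big(2^{1-n}a/R-HR\big)\,(R-|y-x|).$$
By Lemma 5, $u=z>0$ in $B_R(x)$. Thus $u>0$ and $(\Delta+k^2)w=0$ near $\Gamma$.

**Step 4: the equation in the interior.** Let $\varphi\in C_c^\infty(\{d>\delta\})$, and write $\varphi=\varphi_V+\varphi_X$ according to $V\oplus X$. Then $\varphi_X=\varphi$ in $C_{2\delta}$.

Suppose $u+t\varphi\ge0$ in $C_{2\delta}$ for small $t>0$. Then $w+t\varphi_X\in\mathcal A$, and this variation does not change the second term of $\mathcal F$. Therefore
$$Q(w,\varphi)=Q(w,\varphi_X)\ge0. \tag{14}$$

This applies to every $\varphi\ge0$, so $(\Delta+k^2)w\le0$ in $\{d>\delta\}$. By [GT, Theorem 8.17], $w\ge-C\|w\|_2$ on $\{d\ge5\delta/4\}$, with $C$ independent of $\eta$. For small $\eta$ we get $u\ge a$ on $\{5\delta/4\le d\le2\delta\}$.

Now (14) applies to both $\varphi$ and $-\varphi$, for every $\varphi\in C_c^\infty(\{d>5\delta/4\})$. Together with Step 3, this shows that $(\Delta+k^2)w=0$ in $\{d>\delta/2\}$. Equivalently,
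$$(\Delta+k^2)u=h-\mu\quad\text{in }\{d>\delta/2\}. \tag{15}$$

By (12) and interior estimates, $w_\eta\to0$ uniformly on $\{d\ge\delta\}$. So if $v$ has a positive lower bound on that set, then $u>0$ there for small $\eta$. Fix $\eta$ small enough for all of the above.

**Step 5: the free boundary.** By (13), Lemma 6 applies in $C_\delta\setminus\mathcal K$, and Proposition 8 applies to each obstacle. Hence $u$ is continuous in $O_\delta$ and vanishes on $\mathcal K$. The set
$$D=\{d>\delta/2\}\cup\{x\in O_\delta:u(x)>0\}$$
is therefore open, and $L\subset D\subset\overline D\subset\Omega$. By Step 3, $D\cap O_\delta=\{u>0\}\cap O_\delta$, and $\partial D$ is a compact subset of $C_\delta$.

Let $\Sigma_0=\partial D\cap\mathcal K$. The identity
$$\Delta u+f\chi_D=g\mathcal H^{n-1}\lfloor\partial D \tag{16}$$
holds in $C_\delta\setminus\mathcal K$ by Lemma 6, and trivially outside $\overline D$. So it holds in $O_\delta\setminus\Sigma_0$. Its left side is a Radon measure in all of $O_\delta$, which gives $\mathcal H^{n-1}(\partial D\setminus\Sigma_0)<\infty$.

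By Proposition 8, $\mathcal H^{n-1}(\Sigma_0)=|\Delta u|(\Sigma_0)=0$. Thus $\mathcal H^{n-1}(\partial D)<\infty$, and (16) holds throughout $O_\delta$. With (15), this proves (1).

Let $\Sigma$ be the union of $\Sigma_0$ and the singular set from Lemma 6. It is closed and $\mathcal H^{n-1}$-null, and the required regularity holds on $\partial D\setminus\Sigma$.

**Step 6: connectedness.** Suppose $D'$ is a component of $D$ that does not contain $\{d>\delta/2\}$. Then $D'\Subset C_\delta$ and $u\chi_{D'}\in H_0^1(D')$. Poincaré's inequality [GT, (7.44)] gives $\|u\|_{L^p(D')}\le\beta_\delta\|\nabla u\|_{L^p(D')}$ for $p=1,2$. Comparing $u$ with $u-u\chi_{D'}$, we obtain
$$\int_{D'}(|\nabla u|^2+g^2)\le2\int_{D'}(k^2u^2+Hu)\le\Big(2k^2\beta_\delta^2+\frac{H\beta_\delta}{g_0}\Big)\int_{D'}(|\nabla u|^2+g^2).$$
This contradicts the choice of $\delta$. ∎

## 5. Proofs of Theorems 1 and 3(a)

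### Proof of Theorem 1

We apply Theorem 2 to a ball close to resonance. Put
$$A_j(a)=\langle\mu,\phi(\cdot-a)\rangle-\int_{B_{R_j}(a)}h\,\phi(\cdot-a).$$
We claim that, for some $a$, we have $A_j(a)\ne0$ for arbitrarily large $j$.

If $h\ge0$ is not compactly supported, it is nontrivial on infinitely many shells $B_{R_{j+1}}\setminus B_{R_j}$. The function $\phi$ has one sign on each shell, so $A_{j+1}(0)\ne A_j(0)$ for those $j$.

If $h$ is compactly supported, then $A_j(a)=\langle\mu-h,\phi(\cdot-a)\rangle$ for large $j$. This is the mean of $e^{ia\cdot\xi}\,\widehat{(\mu-h)}(\xi)$ over the sphere $|\xi|=k$. By Fourier uniqueness it is nonzero for some $a$. This proves the claim.

Translate so that $a=0$. Fix $j$ such that $A_j(0)\ne0$ and $B_{R_j}$ contains $\operatorname{supp}\mu$ and the given compact set.

The number $k^2$ is a *simple* Dirichlet eigenvalue of $B_{R_j}$. This follows from Siegel's theorem that, for rational $p\ge0$ and integers $l\ge1$, the functions $J_p$ and $J_{p+l}$ have no common positive zero [Wa, §15.28].

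For $R$ near $R_j$, let $e_R$ be the $L^2(B_R)$-normalization of $\phi(R_jx/R)$. It is an eigenfunction of $B_R$ with eigenvalue $\lambda_R=(kR_j/R)^2$. By scaling, all other eigenvalues of $B_R$ stay a fixed distance from $k^2$.

Use (10) in $B_R$ for $R\ne R_j$, with $v_0$ and $\psi$ independent of $R$. Then
$$v=v_0+\frac{(\psi-h,e_R)}{\lambda_R-k^2}\,e_R+v_2,\qquad v_2\perp e_R .$$
By the spectral gap, $v_2$ is bounded in $L^2$, uniformly in $R$. By $W^{2,p}$ estimates it is uniformly bounded in $C^1(\overline{B_R})$.

Testing the equation for $v_0$ with $\phi$ gives $\int\psi\phi=\langle\mu,\phi\rangle$. Hence, as $R\to R_j$,
$$(\psi-h,e_R)\to A_j(0)/\|\phi\|_{L^2(B_{R_j})}\ne0 .$$
The normal derivative of $e_R$ is constant on $\partial B_R$ and has a nonzero limit. The difference $\lambda_R-k^2$ changes sign at $R=R_j$. Therefore $-\partial_\nu v\to+\infty$ uniformly on $\partial B_R$ as $R\to R_j$ from one of the two sides. Theorem 2 applies to such a ball. ∎

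### Proof of Theorem 3(a)

Let $R=2\epsilon$, and define $t(x,y)\ge0$ by
$$t(x,y)^2=|x-y|^2+\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2}.$$
Then $t(x,y)\le R+|y|$ for $x,y\in B_R$. For $|y|\le\epsilon$, the Green function of $-\Delta$ in $B_R$ satisfies
$$\frac1{n|B_1|}\int_{|x-y|}^{t(x,y)}s^{1-n}\,ds\ \ge\ \frac{t(x,y)^2-|x-y|^2}{2n|B_1|(R+|y|)^n}\ \ge\ \frac{R^2-|x|^2}{2n}\cdot\frac1{4\cdot3^{n-1}|B_\epsilon|}.$$

Let $\mu'$ be any positive measure supported in $B_\epsilon$ with mass at least $m$. Let $z_0$ solve $-\Delta z_0=\mu'-h_1$ in $B_R$ with zero boundary values. By (2),
$$z_0\ge\frac{R^2-|x|^2}{2n}\Big(\frac m{4\cdot3^{n-1}|B_\epsilon|}-h_1\Big)\ge A(R-|x|)\quad\text{for some }A>2g_1. \tag{17}$$

Take $\mu'=\mu$ and $\Omega=B_R$. Since $R<R_1$, the number $k^2$ lies below the first eigenvalue of $\Omega$, so the maximum principle holds. We have $-(\Delta+k^2)(v-z_0)=h_1-h+k^2z_0\ge0$, and thus $v\ge z_0$. By (17), all hypotheses of Theorem 2 hold, including the one for positivity. ∎

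## 6. The sharp threshold

For a radial function $y$, Green's identity reads
$$|\partial B_\varrho|\,(\phi y'-\phi'y)(\varrho)=\int_{B_\varrho}\phi\,(\Delta+k^2)y. \tag{18}$$
We also use the mean value formulas $\int_{B_\varrho}w=c_k(\varrho)w(0)$ and $\int_{\partial B_\varrho}w=c_k'(\varrho)w(0)$, valid when $(\Delta+k^2)w=0$ near $\overline{B_\varrho}$.

### Proof of Theorem 3(b)

We iterate the $k=0$ problem of [GuS]. The iterates are controlled by Talenti's symmetrization method [T] and by polarization.

**Step 1: radial comparison functions.** Choose $0<s<r$ with $\operatorname{supp}\mu+\overline{B_s}\subset B_\epsilon$. Put $\kappa_s=\chi_{B_s}/c_k(s)$ and $\tilde\mu=\mu*\kappa_s$. With $\Psi$ real and radial, define
$$Y=\Psi*(\delta_0-\kappa_s),\qquad U=\Psi*\big(m\kappa_s-b\chi_{B_r}-\gamma\mathcal H^{n-1}\lfloor\partial B_r\big).$$
By the mean value formulas and $M(r)=m$, we have $Y=0$ outside $B_s$ and $U=0$ outside $B_r$. The function $U$ is continuous, is $C^1$ on $[0,r]$, and satisfies $U'(r-)=-\gamma$.

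Since $m\ge b\,c_k(r)$, identity (18) shows that $U/\phi$ is decreasing on $(0,r)$. Its limit at $r$ is $0$ if $r<R_1$, and is $-\gamma/\phi'(R_1)\ge0$ if $r=R_1$. Hence $U$ is positive and decreasing on $[0,r)$. The same argument gives $Y\ge0$.

**Step 2: the iteration.** Fix a ball $B=B_{R}$ with $R>r+2\epsilon$. For $f\in L^2(B)$ and bounded $q\ge0$, the functional $J_{f,q}$ has minimizers in $\{u\in H_0^1(B):u\ge0\}$, and they form a weakly compact set.

If $f_1\le f_2$ and $q_1\ge q_2$, a pointwise comparison (as in [GuS, Lemma 1.1]) gives
$$J_{f_1,q_1}(\min(u_1,u_2))+J_{f_2,q_2}(\max(u_1,u_2))\le J_{f_1,q_1}(u_1)+J_{f_2,q_2}(u_2).$$
It follows that the minimizer of least integral is pointwise smallest. Call it $T(f,q)$. The same inequality shows that $T$ is nondecreasing in $f$ and nonincreasing in $q$.

Starting from $u_0=\bar u_0=0$, define
$$u_{j+1}=T(\tilde\mu-h+k^2u_j,\ g),\qquad\bar u_{j+1}=T(\tilde\mu-b+k^2\bar u_j,\ \gamma).$$
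By induction, $u_j\le u_{j+1}$ and $u_j\le\bar u_j$.

**Step 3: the symmetric decreasing rearrangements satisfy $\bar u_j^*\le U$.** Assume this for $j$. Write $y=\bar u_{j+1}$ and $f=\tilde\mu-b+k^2\bar u_j$. Define $\varrho(t)$ by $|B_{\varrho(t)}|=|\{y>t\}|$.

We have $0\le\tilde\mu\le m/c_k(s)$ and $\int\tilde\mu=m\int\kappa_s$. Together with the induction hypothesis, this gives
$$\int_{\{y>t\}}f\le I(\varrho(t)),\qquad\text{where }I(\varrho)=\int_{B_\varrho}(m\kappa_s-b+k^2U).$$
By the equation for $U$,
$$I(\varrho)=\begin{cases}-|\partial B_\varrho|\,U'(\varrho),&\varrho\le r,\\ \gamma|\partial B_r|-b\,(|B_\varrho|-|B_r|),&\varrho\ge r.\end{cases}$$

Compare $y$ with $(y-t)_+$. The coarea formula and the isoperimetric inequality give
$$2\gamma t\,|\partial B_{\varrho(t)}|\le\int_{\{0<y\le t\}}(|\nabla y|^2+\gamma^2)\le2\int f\min(y,t).$$
Dividing by $2t$ and letting $t\downarrow0$ yields $\gamma|\partial B_{\varrho(0)}|\le I(\varrho(0))$. Since $b+\gamma>0$, this forces $\varrho(0)\le r$.

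The variations $y+\tau(y-t)_+$ with $|\tau|<1$ preserve the positivity set. They give $\int_{\{y>t\}}|\nabla y|^2=\int f\,(y-t)_+$. Differentiate in $t$, and use the isoperimetric inequality, the coarea formula and the Cauchy–Schwarz inequality. For almost every $t\in(0,\sup y)$ we get
$$|\partial B_{\varrho(t)}|^2\le\Big(-\frac d{dt}|\{y>t\}|\Big)\int_{\{y>t\}}f\le|\partial B_{\varrho(t)}|^2\,\varrho'(t)\,U'(\varrho(t)).$$
So the nonnegative nondecreasing function $t\mapsto U(\varrho(t))$ has derivative at least $1$ almost everywhere on $(0,\sup y)$. Hence $U(\varrho(t))\ge t$ there, which means $y^*\le U$.

In particular, all iterates are bounded by $U(0)$. Each $\bar u_j$ is continuous in $B$, by Lemma 6 if $\gamma>0$ and by the regularity of the obstacle problem if $\gamma=0$.

**Step 4: the supports.** Let $P\supset B_\epsilon$ be an open half-space, and let $\iota$ be the reflection in $\partial P$. We claim that $\bar u_j\ge\bar u_j\circ\iota$ in $P$.

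Assume this for $j$, and keep the notation of Step 3. Then $f\ge f\circ\iota$ in $P$. Let $y^P$ equal $\max(y,y\circ\iota)$ in $P$ and $\min(y,y\circ\iota)$ outside $P$. Since $0\in P$, we have $y^P\in H_0^1(B)$.

The functions $y^P$ and $y$ are equimeasurable and have the same Dirichlet integral, while $\int fy^P\ge\int fy$. So $y^P$ is also a minimizer. Since $y$ is the smallest minimizer and the two integrals agree, $y=y^P$. This proves the claim.

If $|x_2|\ge|x_1|+2\epsilon$, then every point of $B_\epsilon$ is closer to $x_1$ than to $x_2$. For such points of $B$, the claim gives $\bar u_j(x_1)\ge\bar u_j(x_2)$. Since $|\{\bar u_j>0\}|\le|B_r|$, we conclude that $\{\bar u_j>0\}\subset B_{r+2\epsilon}$.

**Step 5: the limit.** Comparison with $0$ shows that the $u_j$ are bounded in $H_0^1(B)$. They increase to a bounded function $\tilde u$. By lower semicontinuity, $\tilde u$ minimizes $J_{f,g}$ with $f=\tilde\mu-h+k^2\tilde u$.

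Let $D=\{\tilde u>0\}$. By Steps 3 and 4, $|D|\le|B_r|$ and $D\subset B_{r+2\epsilon}\Subset B$.

The measure $\tilde\mu$ has mass at least $m$, and $f\ge\tilde\mu-h_1$ in $B_{2\epsilon}$. So (17) and Lemma 5 give $B_{2\epsilon}\subset D$. Lemma 6 now gives the asserted regularity, the finiteness of $\mathcal H^{n-1}(\partial D)$, and equation (1) for $\tilde u$ and $\tilde\mu$.

Suppose $D'$ were a component of $D$ not containing $B_{2\epsilon}$. Testing the equation with $\tilde u\chi_{D'}$ would give $\int_{D'}|\nabla\tilde u|^2\le k^2\int_{D'}\tilde u^2$. Since $|D'|<|B_{R_1}|$, this contradicts the Faber–Krahn inequality. So $D$ is connected.

Finally put $u=\tilde u+\mu*Y$. The added term is nonnegative and supported in $B_\epsilon$, and it replaces $\tilde\mu$ by $\mu$ in (1). ∎

**Remark.** Positivity and Hölder continuity of $g$ were needed only for Lemma 6 in Step 5. For the densities $g\ge0$ allowed in [KSS, Theorem 7.6], their Proposition 6.2 gives (1) for the minimizer $\tilde u$ instead. So (1) is solvable in the range $m\le M_*$ for those densities too.

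### Proof of Theorem 3(c)

If $m\le M_*$, then $(B_r,\,U+mY)$ from Step 1 above is a positive solution.

Now let $m>M_*$, let $(D,u)$ be a positive solution, and put $t=\operatorname{dist}(0,\partial D)$. The spherical mean $y\ge0$ of $u$ solves a linear ordinary differential equation on $(0,t)$, so it is $C^1$ on $(0,t]$. By (18),
$$|\partial B_\varrho|\,(\phi y'-\phi'y)(\varrho)=b\,c_k(\varrho)-m\qquad(0<\varrho\le t).$$
If $t\ge R_1$, then at $\varrho=R_1$ the left side is nonnegative, while the right side equals $M(R_1)-m<0$. Hence $t<R_1$.

Let $v$ solve $(\Delta+k^2)v=b-m\delta_0$ in $B_t$ with zero boundary values. By the maximum principle, $u\ge v$ in $B_t$. By (18),
$$-v'(t)=\frac{m-b\,c_k(t)}{c_k'(t)}>\gamma .$$

Take $x_0\in\partial B_t\cap\partial D$, and suppose $D$ is a $C^{1,\alpha}$ domain near $x_0$. Then $u$ is $C^1$ up to the boundary there, and (1) forces $|\nabla u(x_0)|=\gamma$. But $u\ge v$ in $B_t$ and $u(x_0)=v(x_0)=0$ give $|\nabla u(x_0)|>\gamma$, a contradiction. ∎
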